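\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Higher-order KdV equations in the energy space]{Global well-posedness in the energy space for periodic higher-order KdV equations with generic mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53, 35A02; Secondary 37K55, 37L40}
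\keywords{KdV hierarchy, unconditional uniqueness, small divisors, Gibbs measure}

\begin{abstract}
We consider Hamiltonian equations of arbitrary order $2l+1\ge7$ on the torus that generalize the KdV hierarchy, without assuming integrability. When the term $u\partial_x^{2l-1}u$ is present, we prove unconditional global well-posedness in the energy space $H^l$ for almost every value of the mean. We also show that, for almost every mean, the Gibbs measure is invariant under a unique global flow.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg-de Vries equation belongs to an infinite family of commuting Hamiltonian flows, the \emph{KdV hierarchy}. The $l$-th flow has order $2l+1$ and its energy space is $H^l$. Changing the coefficients of the Hamiltonian destroys integrability in general, but mass and energy remain conserved. Saut \cite{Sa} used the Hamiltonian structure to construct global weak solutions of finite energy. His compactness argument does not give uniqueness.

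We study this uniqueness problem on $\T=\R/2\pi\Z$ for the real-valued equations
\begin{equation}\label{eq}
\partial_tu=\partial_x\frac{\delta H}{\delta u},\qquad H(u)=\int_\T\Big(\frac12(\partial_x^lu)^2+h(u)\Big)dx .
\end{equation}
Here $dx$ has total mass one, and $h$ is any real linear combination of monomials
\begin{equation}\label{class}
\partial_x^{j_1}u\cdots\partial_x^{j_r}u,\qquad r\ge2,\quad j_1+\dots+j_r\ \text{even},\quad j_1+\dots+j_r\le 2l+4-2r,
\end{equation}
the last inequality being strict if $r=2$. When equality holds for all monomials, we obtain the Hamiltonian members of the scale invariant class of Gr\"unrock \cite{Gr} and Kenig and Pilod \cite{KP2}. For instance, when $l=3$ these are given by $h=a_1uu_{xx}^2+a_2u^2u_x^2+a_3u^5$. Besides $H$, smooth solutions conserve
\[
m(u)=\int_\T u\,dx\qquad\text{and}\qquad V(u)=\int_\T(u-m(u))^2dx .
\]
We write $(-1)^{l-1}\kappa$ for the coefficient of $u\partial_x^{2l-1}u$ on the right-hand side of \eqref{eq}. This term is responsible for the failure of Picard iteration on the line \cite{Pi}. It is present in the KdV hierarchy, and hence in all small perturbations of it.

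\medskip
The integrable case is now well understood. After an early uniqueness theorem of Schwarz \cite{Sch}, and the results of \cite{KV} for $l=1$ and of \cite{KM,BKV} for $l=2$, Klaus, Koch and Liu \cite{KKL} showed that the $l$-th flow extends continuously to $H^{-1}(\R)$ and to $H^{l-2}(\T)$. The low regularity results rely on the commuting flows or on Birkhoff coordinates.

Without integrability, the energy space has been reached for the fifth-order equation. This is due to Kenig and Pilod \cite{KP1} and to Guo, Kwak and Kwon \cite{GKK} on the line, and to Kwak \cite{Kw} on the torus. Kato and Tsugawa \cite{KT} then proved unconditional well-posedness in $H^1(\T)$; see also McConnell \cite{Mc}. For $l\ge3$ and $\kappa\ne0$, the best published result on the torus that we know of is the local theory of \cite{KP2} in $H^\sigma$, $\sigma>4l-\frac92$. This is about $3l$ derivatives above the conserved energy.

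\medskip
We close this gap at every order, for all values of the mean outside a null set. Throughout the paper,
\begin{equation}\label{s}
l\ge3,\qquad \e=\frac1{100\,l},\qquad s=l-\frac12-\e .
\end{equation}
After integration by parts no factor in $h$ carries more than $l-1$ derivatives, so \eqref{eq} makes sense for $u\in H^s$. A \emph{weak solution} on an interval $I$ is a distributional solution in $L^\infty_{loc}(I:H^s(\T))$. We always take its weakly continuous representative.

\begin{theorem}\label{main}
Assume that $\kappa\neq0$. There is a Borel set $\cG\subset\R\times[0,\infty)$ such that, for every $V\ge0$, the set $\{m:(m,V)\notin\cG\}$ has Hausdorff dimension less than one, and the following holds. Let $\sigma\ge l$ and $u_0\in H^\sigma(\T)$, with $(m(u_0),V(u_0))\in\cG$.
\begin{enumerate}
\item There is a solution $u\in C(\R:H^\sigma(\T))$ of \eqref{eq} with $u(0)=u_0$. It conserves $m$, $V$ and $H$.
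\item Every weak solution with datum $u_0$ coincides with $u$.
\item If $u_0^j\to u_0$ in $H^\sigma(\T)$, and $u^j$ are global solutions with data $u_0^j$ that conserve $H$, then $u^j\to u$ in $C([-T,T]:H^\sigma(\T))$ for all $T>0$.
\end{enumerate}
\end{theorem}

Thus, for \emph{every} $v_0\in H^l(\T)$, the problem is globally well-posed at $v_0+m$ for almost every constant $m$. The approximating data in (3) need not satisfy the condition involving $\cG$.

Our uniqueness class contains the typical functions for the Gibbs measure. Let $\mathfrak g$ be the law of $\sum_{n\ne0}|n|^{-l}g_ne^{inx}$, where $(g_n)_{n>0}$ are independent standard complex Gaussians and $g_{-n}=\overline{g_n}$. It is carried by $H^\sigma$ exactly when $\sigma<l-\frac12$. For $m\in\R$ and $V_0>0$, set
\begin{equation}\label{gibbs}
d\rho_m(v)=Z^{-1}\,\mathbf 1_{\{V(v)\le V_0\}}\exp\Big(-\int_\T h(m+v)\,dx\Big)\,d\mathfrak g(v).
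\end{equation}

\begin{theorem}\label{thgibbs}
Assume that $\kappa\ne0$. For almost every $m$ and every $V_0>0$, the measure $\rho_m$ can be normalized to a probability measure, and for $\rho_m$-almost every $v_0$ there is a global solution $m+v\in C(\R:H^s(\T))$ of \eqref{eq} with $v(0)=v_0$. It is unique among weak solutions. The maps $v_0\mapsto v(t)$ form a measurable flow that preserves $\rho_m$.
\end{theorem}

The proof also gives a result with no restriction on $\kappa$ or on the mean.

\begin{theorem}\label{thall}
Let $\sigma\ge l$. Every $u_0\in H^\sigma(\T)$ is the datum of a solution $u\in C(\R:H^\sigma(\T))$ of \eqref{eq} that conserves $m$, $V$ and $H$. If $\sigma\ge2l$, conclusions (2) and (3) of Theorem \ref{main} hold for all $u_0\in H^\sigma(\T)$.
\end{theorem}

\begin{remark}
The set $\cG$ is defined by an explicit Diophantine condition, see Definition \ref{dio} and \eqref{G}. For $\sigma<2l$ we prove nothing about uniqueness outside $\cG$.
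\end{remark}

\begin{remark}
The hypothesis $\kappa\ne0$ only serves to make the coefficient of $\partial_x^{2l-1}u$ vary with the mean. For any $\kappa$, one can instead fix $m$ and $V$ and add $b(\partial_x^{l-1}u)^2$ to $h$. The same proof gives the conclusions of Theorem \ref{main} for almost every $b$.
\end{remark}

We now describe the argument. After a polynomial correction, the $n$-th Fourier coefficient of a solution rotates with a real frequency
\begin{equation}\label{heur}
n^{2l+1}+\alpha(m)n^{2l-1}+\beta(m,V)n^{2l-3}+O(n^{2l-5}),\qquad \alpha'(m)=\kappa .
\end{equation}
The remainder is not conserved, so an estimate for the difference of two solutions loses about $2l$ derivatives through the phases. We measure the differences of the phases and of the profiles in two different norms. Interactions among at most three large frequencies are removed by the correction. Interactions among six or more are small enough to absorb the loss.

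The difficulty lies with four or five large frequencies, which may be resonant. At frequency $K$ we have to deal with slightly fewer than $K^4$ configurations. In \eqref{heur} there are exactly four powers of $n$ between the term that depends on $m$ and the remainder. This is just enough to show that, for almost every $m$, none of these configurations comes close enough to resonance for the remainder to matter. One integration by parts in time then recovers the loss.

Several ingredients come from earlier work. Normal forms were used for unconditional uniqueness in \cite{BIT,KT}, and the case $l=2$ of the term $\beta$ in \eqref{heur} appears in \cite{KT}. Phases that depend on the solution go back to \cite{TT,NTT,MPV}. Lie transforms with tame coefficients and generic parameters are standard in Birkhoff normal form theory \cite{BG}. Diophantine conditions entered well-posedness theory and the study of Gibbs measures in the work of Oh on coupled KdV systems \cite{Oh1,Oh2}. Invariant measures for KdV were constructed by Bourgain \cite{Bo} and Zhidkov \cite{Zh}. The compactness step in Theorem \ref{thgibbs} follows \cite{AC,BTT}.

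\medskip
Section \ref{prelim} contains the multilinear and arithmetic estimates. In Section \ref{nf} we construct the corrected Fourier coefficients and estimate solutions and their differences. The theorems are proved in Section \ref{proofs}.

\medskip
\noindent\textbf{Notation.} We write $u=\sum u_ne^{inx}$ and $u^{\bk}=u_{k_1}\cdots u_{k_d}$. Sequences indexed by $\Z^*=\Z\setminus\{0\}$ are identified with functions of mean zero, and $\|f\|_{H^\sigma}^2=\sum|n|^{2\sigma}|f_n|^2$ for such sequences.

A \emph{tuple} is an element $\bn=(n_1,\dots,n_r)$ of $(\Z^*)^r$ with sum zero. It is \emph{reduced} if no two entries are opposite. We denote the moduli of its entries by $N_1\ge\dots\ge N_r$, so that $N_1\le rN_2$. We set $N_j=1$ for $j>r$, and
\[
\Pi=N_3N_4\cdots N_r,\qquad \Pi_5=N_3N_4N_5 .
\]
Besides \eqref{s}, we fix the exponents
\[
a=s-\tfrac12-\e=l-1-2\e,\qquad \gamma=2s-2l+2=1-2\e,\qquad \mu=2l-5+\tfrac14 .
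\]

\section{Preliminary estimates}\label{prelim}

\subsection{Technical lemmas}

\begin{lemma}\label{multi}
For $r\ge2$, the sum over tuples of length $r$ satisfies
\[
\sum_{\bn}N_1^{2s}\,\Pi^a\prod_{i=1}^r|f^i_{n_i}|\le C^r\prod_{i=1}^r\|f^i\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Use $N_1^{2s}\le r^sN_1^sN_2^s$ and the Cauchy-Schwarz inequality in the two largest entries. For the others, use $\sum|n|^a|f_n|\lesssim\|f\|_{H^s}$.
\end{proof}

\begin{lemma}\label{sums}
Let $\varphi$ be a real, odd, monic polynomial of degree $2l+1$. The constants below depend on bounds for the coefficients of the polynomials involved.
\begin{enumerate}
\item[(i)] If $g$ is an odd polynomial of degree $j$, every tuple satisfies $|\sum g(n_i)|\lesssim rN_1^{j-1}N_3$.
\item[(ii)] If $n_1,\dots,n_4$ are integers with sum zero and $N=\max|n_i|$ is large, then
\[
\Big|\sum\varphi(n_i)\Big|\gtrsim N^{2l-2}|(n_1+n_2)(n_1+n_3)(n_1+n_4)| .
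\]
\item[(iii)] There is $c_0>0$ with the following property. List the entries of a tuple by decreasing modulus. Suppose that $N_1$ is large, $p=n_1+n_2\ne0$ and $|\sum\varphi(n_i)|\le c_0r^{-1}N_1^{2l}$. Then $r\ge4$ and
\[
N_3\lesssim r^CN_4,\qquad |p|N_1^{2l}\lesssim r^CN_4^{2l+1},\qquad N_1^2\lesssim r^C\Pi_5 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the mean value theorem to the two largest entries, whose sum is at most $rN_3$ in modulus.

For (ii), let $x,y,z$ be the three sums in the product. Then
\[
\sum\varphi(n_i)=\frac12\int_{-x/2}^{x/2}\int_{-y/2}^{y/2}\int_{-z/2}^{z/2}\varphi'''(t_1+t_2+t_3)\,dt_3\,dt_2\,dt_1 .
\]
Since $\varphi'''(t)\ge t^{2l-2}-C$ and $\max(|x|,|y|,|z|)\sim N$, the average of the integrand is $\gtrsim N^{2l-2}$.

For (iii), apply (ii) to $(n_1,n_2,-p,0)$. This gives $|\varphi(n_1)+\varphi(n_2)-\varphi(p)|\gtrsim r^{-1}|p|N_1^{2l}$. If $c_0$ is small, the same lower bound holds for $|\varphi(p)+\sum_{i\ge3}\varphi(n_i)|$, and in particular $r\ge4$. The third largest modulus in $(p,n_3,\dots,n_r)$ is at most $\min(N_4,|p|N_5)$. Hence (i) gives
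\[
|p|N_1^{2l}\lesssim r^CN_3^{2l}\min(N_4,|p|N_5).
\]
It follows that $|p|\lesssim r^CN_4$, and so $N_3\le|p|+rN_4\lesssim r^CN_4$. The second claim is now clear. The third follows from $N_1^{2l}\lesssim r^CN_4^{2l}N_5\le r^C\Pi_5^l$.
\end{proof}

The next lemma shows that the two leading terms of \eqref{heur} cannot resonate at the same time on five waves.

\begin{lemma}\label{five}
Let $x_1,\dots,x_5$ be nonzero reals with sum zero and moduli $y_1\ge\dots\ge y_5$. Then
\[
y_5\lesssim y_4^{2-2l}\Big|\sum x_i^{2l-1}\Big|+y_4^{-2l}\Big|\sum x_i^{2l+1}\Big| .
\]
\end{lemma}

\begin{proof}
For $y>0$ let $f(y)=\sum\operatorname{sgn}(x_i)\mathbf 1_{\{y<|x_i|\}}$. For odd $j$ we have $j\int_0^\infty fy^{j-1}dy=\sum x_i^j$, and in particular $\int f=0$. On $(0,y_5)$, $f$ is an odd integer, which we may assume positive. Let $z_1<z_2$ be the infimum and supremum of $\{f<0\}$. On $(0,y_1)$, $f$ makes at most four unit steps, and a change of sign takes two. Therefore $z_1\ge y_4$, and $f\le0$ on $(z_1,z_2)$.

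Let $c_1-c_2t$ be the secant of the convex function $t^{1-l}$ through $t=z_1^2$ and $t=z_2^2$. Then $0<c_2\le lz_1^{-2l}$ and $0<c_1\le lz_1^{2-2l}$. The polynomial $g(y)=1-c_1y^{2l-2}+c_2y^{2l}$ is nonpositive on $[z_1,z_2]$ and positive elsewhere on $(0,\infty)$, so $fg\ge0$. Moreover $g\ge1-l4^{1-l}\ge\frac12$ on $(0,z_1/2)$. Thus
\[
\frac{y_5}4\le\int_0^\infty fg\,dy=-\frac{c_1}{2l-1}\sum x_i^{2l-1}+\frac{c_2}{2l+1}\sum x_i^{2l+1}.\qedhere
\]
\end{proof}

\subsection{Small divisors}
For $(\alpha,\beta)\in\R^2$ put
\[
\varphi(t)=t^{2l+1}+\alpha t^{2l-1}+\beta t^{2l-3},\qquad \Phi(\bn)=\sum_i\varphi(n_i).
\]

\begin{definition}\label{dio}
The pair $(\alpha,\beta)$ is \emph{Diophantine} if there is $K_0$ such that every reduced tuple with
\begin{equation}\label{range}
N_1\ge K_0,\qquad r\le\log N_1,\qquad \Pi\le N_1^{4-5/l}
\end{equation}
satisfies
\begin{equation}\label{dioineq}
|\Phi(\bn)|\ge\max\big\{N_1^{2l-2-\e}\,\Pi^{-1},\ N_1^{2l-5+1/l}\big\}.
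\end{equation}
\end{definition}

\begin{proposition}\label{measure}
Let $\beta\in C^1(\R)$. The set of $\alpha$ for which $(\alpha,\beta(\alpha))$ is not Diophantine has Hausdorff dimension at most $1-\e/20$.
\end{proposition}

\begin{proof}
Restrict $\alpha$ to a compact interval $I$ and let $K$ be a large dyadic number. We consider reduced tuples that satisfy \eqref{range} and $K\le N_1<2K$, listed by decreasing modulus. In this proof, $X\lessapprox Y$ means $X\le C(\log K)^CY$. We write $A_j=\sum n_i^j$.

Call a tuple \emph{critical} if $|\Phi|<N_1^{2l-2}$ for some $\alpha\in I$. Only critical tuples can violate \eqref{dioineq}. For such a tuple put
\[
p=n_1+n_2\ne0,\qquad M=N_4,\qquad e=n_5+\dots+n_r .
\]
Clearly $|A_{2l+1}|\lessapprox K^{2l-1}$. By Lemma \ref{sums}(iii),
\begin{equation}\label{crit}
N_3\lessapprox M,\qquad |p|\lessapprox M^{2l+1}K^{-2l},\qquad \Pi M^{-4}\lessapprox K^{\frac4{2l+1}-\frac5l}\le K^{-3/l}.
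\end{equation}

\smallskip
\noindent\underline{Step 1: $e\ne0$.} Suppose that $e=0$. The three factors in Lemma \ref{sums}(ii) are nonzero integers and one of them is $\gtrsim K$. So $|\sum_{i\le4}\varphi(n_i)|\gtrsim K^{2l-1}$. If $r\ge5$, then $(n_5,\dots,n_r)$ is a tuple, $N_5\lessapprox N_6$, and
\[
\Big|\sum_{i\ge5}\varphi(n_i)\Big|\lessapprox N_5^{2l}N_7\le(N_5^4N_7)^{l/2}\lessapprox\Pi^{l/2}\lesssim K^{2l-5/2}.
\]
Hence the tuple is not critical.

\smallskip
\noindent\underline{Step 2: a lower bound for $A_{2l-1}$.} If $g$ is an odd polynomial of degree $j\ge3$ with bounded coefficients, we claim that
\begin{equation}\label{tail}
\Big|\sum_{i\ge5}g(n_i)-g(e)\Big|\lessapprox M^{j-5}\,\Pi\,|e|\lessapprox K^{-3/l}M^{j-1}|e| .
\end{equation}
This is trivial for $r=5$. Otherwise apply Lemma \ref{sums}(i) to $(n_5,\dots,n_r,-e)$. If $N_6\le|e|$, then $N_5\lessapprox|e|$, and the left-hand side is $\lessapprox N_5^{j-1}N_6\lessapprox|e|M^{j-3}N_5N_6$. If $N_6>|e|$, then $N_5\lessapprox N_6$, and it is $\lessapprox N_5^{j-1}|e|N_7\lessapprox|e|M^{j-3}N_5N_6N_7$. Since $M^2N_5N_6N_7\le\Pi$, the claim follows.

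Now write
\[
\Phi=\big[\varphi(n_1)+\varphi(n_2)-\varphi(p)\big]+\big[\varphi(p)+\varphi(n_3)+\varphi(n_4)+\varphi(e)\big]+\Big[\sum_{i\ge5}\varphi(n_i)-\varphi(e)\Big].
\]
The first bracket has modulus $\gtrapprox K^{2l}|p|$. The other two are $\lessapprox M^{2l}|p||e|$, by Lemma \ref{sums}(i) and \eqref{tail}. Since the tuple is critical,
\begin{equation}\label{Me}
K^{2l}\lessapprox M^{2l}|e| .
\end{equation}
Apply Lemma \ref{five} to $(n_1,\dots,n_4,e)$. Here $y_4\ge M$ and $y_5\gtrapprox|e|$. Using \eqref{tail}, we get
\[
|e|\lessapprox M^{2-2l}|A_{2l-1}|+M^{-2l}|A_{2l+1}|+K^{-3/l}|e| .
\]
By \eqref{Me}, the middle term is $\lessapprox K^{-1}|e|$. Therefore
\begin{equation}\label{B}
|A_{2l-1}|\gtrapprox M^{2l-2}|e|\gtrapprox K^{2l-2}.
\end{equation}
We have $d\Phi/d\alpha=A_{2l-1}+\beta'(\alpha)A_{2l-3}$ and $|A_{2l-3}|\lessapprox K^{2l-3}$. So $\{\alpha\in I:|\Phi|<t\}$ lies in an interval of length $4t/|A_{2l-1}|$.

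\smallskip
\noindent\underline{Step 3: counting.} We use two facts.

(a) Given $p\ne0$ and a real number $A$, there are $\lessapprox1$ pairs $(n_1,n_2)$ with sum $p$, with $|n_2|\le|n_1|\sim K$, and with $|n_1^{2l+1}+n_2^{2l+1}-A|\lessapprox K^{2l-1}$. Indeed, $x^{2l+1}+(p-x)^{2l+1}$ is monotone on the half-line $|x|\ge|p-x|$. For $|x|\sim K$ and $|2x-p|\ge1$, its derivative has modulus $\gtrsim|p||2x-p|K^{2l-2}\gtrsim K^{2l-1}$.

(b) There are $\lessapprox X^{1+\e/8}$ multisets of at most $\log 2K$ nonzero integers whose product has modulus at most $X$. Indeed, the entries $\pm1$ can be chosen in $\lessapprox1$ ways, and $\prod_{k\ge2}(1-k^{-1-\e/8})^{-2}<\infty$.

By (a) and (b), there are $\lessapprox XK^{\e/2}$ critical tuples with $\Pi\sim X$. Sum over dyadic $X\lesssim K^4$ and use \eqref{B}. The values of $\alpha$ for which the first bound in \eqref{dioineq} fails are then covered by intervals of total length $\lessapprox K^{-\e/2}$.

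For the second bound let $L=K^{1-3/l}$, and restrict $M$ to a dyadic range. If $r\ge6$ and $N_6\ge L$, call the multiset $\{n_6,\dots,n_r\}$ the \emph{tail} of the tuple. Its product is $\lesssim K^{4-5/l}/(M^2L)$, so there are $\lessapprox K^{4-5/l+\e}/(M^2L)$ such tails.

Otherwise, call the integer $n_6+\dots+n_r$ the tail. There are $\lessapprox L$ tails of this second kind. In this case $n_6,\dots,n_r$ contribute $\lessapprox L^{2l+1}\le K^{2l-5}$ to $\Phi$. So we may keep only one critical tuple for each value of $(n_1,\dots,n_5)$, provided we multiply the threshold $K^{2l-5+1/l}$ by a constant.

In both cases, fix the tail and $e$. This determines $n_5$. There are $\lesssim M$ choices for $n_4$, and by \eqref{crit} there are $\lessapprox M^{2l+1}K^{-2l}$ choices for $p$. These determine $n_3$, and by (a) there remain $\lessapprox1$ choices for $(n_1,n_2)$. By \eqref{B} and $\sum_e|e|^{-1}\lessapprox1$, the sum of $|A_{2l-1}|^{-1}$ over the tuples kept is
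\[
\lessapprox M^4K^{-2l}\Big(\frac{K^{4-5/l+\e}}{M^2L}+L\Big)\lesssim K^{5-2l-2/l+\e}.
\]
Hence the second bound fails on intervals of total length $\lessapprox K^{-1/l+\e}$.

All the intervals we used have length at least $K^{-6}$. The sum of their lengths to the power $1-\e/20$ is therefore $\lessapprox K^{-\e/5}$. This is summable over dyadic $K$, and the Borel-Cantelli argument concludes the proof.
\end{proof}

\section{Normal form estimates}\label{nf}

In this section we write the solution as $m+u$, where $u$ has mean zero. Unless they involve the Diophantine condition, all constants are uniform for bounded $m$. Up to a constant,
\[
H(m+u)=H_2+P,\qquad H_2=\frac12\sum_{n\ne0}\frac{\omega_n}n\,u_nu_{-n},\qquad P=\sum_{r=3}^{l+2}\sum_{\bn}P(\bn)u^{\bn},
\]
where $|P(\bn)|\lesssim N_1^{2l+4-2r}$. Here $\omega_n$ is an odd polynomial in $n$,
\[
\omega_n=n^{2l+1}+\alpha(m)n^{2l-1}+\beta_0(m)n^{2l-3}+O(|n|^{2l-5}),\qquad\alpha(m)=\alpha(0)+\kappa m,
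\]
and $\beta_0$ is a polynomial in $m$. With $\partial_k=\partial/\partial u_k$, the equation reads
\begin{equation}\label{fourier}
\dot u_n=i\omega_nu_n+X_n(u),\qquad X_n=in\,\partial_{-n}P .
\end{equation}
Lemma \ref{multi} and duality show that $X$ is continuous, with polynomial growth, from $H^s$ to $H^{s-2l+1}$. In particular, the Fourier coefficients of a weak solution are locally Lipschitz in time.

We use the bracket $\{F,G\}=\sum_kik\,\partial_kF\,\partial_{-k}G$. Thus $\{u^{\bk},H_2\}=i\Omega(\bk)u^{\bk}$, where $\Omega(\bk)=\sum\omega_{k_i}$. A polynomial or formal series $F=\sum F(\bk)u^{\bk}$ has \emph{momentum} $n$ if it only involves $\bk$ with sum $n$. Each coefficient of a product or bracket of such series is a finite sum. For $\bk=(k_1,\dots,k_d)$ with sum $n\ne0$, we define
\begin{equation}\label{w}
w(\bk)=\frac{N_1^{2l}}{|k_1\cdots k_d|}\min\Big\{1,\frac{\Pi_5}{n^2}\Big\}^l ,
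\end{equation}
where $N_1$ and $\Pi_5$ refer to the tuple $(-n,\bk)$.

We will use the following observation twice. Replace each entry of a tuple by a group of entries with the same sum, and let $r$ be the new length. Then
\begin{equation}\label{split}
N_j(\text{old})\le rN_j(\text{new})\qquad\text{for every }j .
\end{equation}

\subsection{Modified Fourier coefficients}

\begin{proposition}\label{NF}
For every large $n>0$ there are polynomials $B_n$, $Q_n$ of momentum $n$ and a real polynomial $\Lambda_n$ of momentum zero, with monomials of degrees between $2$ and $C(l)$, such that $U_n=u_n+B_n$ satisfies
\begin{equation}\label{eigen}
\{U_n,H\}=i(\omega_n+\Lambda_n)U_n+Q_n .
\end{equation}
The polynomial $\Lambda_n$ only involves frequencies $|k|\le n$. In degree $d$, and uniformly in $n$,
\begin{equation}\label{symbols}
|B_n(\bk)|\lesssim|k_1\cdots k_d|^{-1},\qquad|\Lambda_n(\bk)|\lesssim n^{2l-d},\qquad|Q_n(\bk)|\lesssim w(\bk).
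\end{equation}
\end{proposition}

\begin{proof}
We use a different normal form for each $n$.

\smallskip
\noindent\underline{Step 1: symbol classes.} For $\nu\in\{1,n\}$ put $\br k=\max(|k|,\nu)$, and let $\bar N(\bk)=\max(n,|k_1|,\dots,|k_d|)$. Let $b$ be one of $\nu$, $n$, $\nu/n$. We write $F\in\cS(b,j)$ if, for both values of $\nu$, the symmetric coefficients of $F$ satisfy
\[
|F(\bk)|\le C_d\,\frac{b\,\bar N(\bk)^j}{\br{k_1}\cdots\br{k_d}},
\]
with $C_d$ independent of $n$. The terms of $P$ of degree at least four lie in $\cS(\nu,2l)$. Every $G\in\cS(\nu,2l)$, as well as the cubic part of $P$, satisfies
\begin{equation}\label{weak}
|G(\bk)|\lesssim\frac{\min_i\br{k_i}\ \bar N(\bk)^{2l}}{\br{k_1}\cdots\br{k_d}}.
\end{equation}
If $\chi$ and $G$ have momentum zero, then
\begin{align}
F\in\cS(b,j),\ \chi\in\cS(\nu,0)\quad&\Longrightarrow\quad\{F,\chi\}\in\cS(b,j),\label{br1}\\
F\in\cS(\nu,0),\ G\text{ satisfies \eqref{weak}}\quad&\Longrightarrow\quad\{F,G\}\in\cS(\nu,2l).\label{br2}
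\end{align}
To see this, note that the contracted frequency $k$ is a sum of remaining frequencies, so $\bar N$ for each factor is controlled by $\bar N$ for the result. The powers of $k$ combine to $|k|\nu/\br k^2\le1$ in the first case, and to $|k|\br k/\br k^2\le1$ in the second.

\smallskip
\noindent\underline{Step 2: Lie transforms.} Let $J=6l+6$. Call a tuple of length at most $J$ \emph{removable} if $N_1\ge n$ and $|\Omega|\ge cN_1^{2l}$, where $c>0$ is small. By Lemma \ref{sums}(ii), every triple with $N_1\ge n$ is removable, and satisfies $|\Omega|\gtrsim N_1^{2l}N_3$.

Write $\operatorname{ad}_\chi F=\{F,\chi\}$. For $r=3,\dots,J$ in turn, let $\chi_r$ be the removable part of degree $r$ of the current Hamiltonian, divided by $i\Omega$, and apply $\exp(\operatorname{ad}_{\chi_r})$ as a formal series. Each $\chi_r$ is real. We have $|\chi_3|\lesssim(N_1N_2N_3)^{-1}$ and $N_2\ge n/2$ on its support, so $\chi_3\in\cS(\nu,0)$. The bracket $\{H_2,\chi_r\}$ is minus the part being removed. It follows by induction from \eqref{br1} and \eqref{br2} that $\chi_r\in\cS(\nu,0)$, and that the terms of degree at least four of the Hamiltonian stay in $\cS(\nu,2l)$.

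The composition $\cT$ of these maps is an automorphism of the Poisson algebra of formal series. It preserves reality. We have $\cT H=H_2+Z$, where $Z$ has no removable term of degree at most $J$. By \eqref{br1}, $\cT^{-1}$ preserves each class $\cS(b,j)$.

\smallskip
\noindent\underline{Step 3: the remaining terms.} Call a tuple \emph{heavy} if $\Pi_5\gtrsim n^2$. Call a monomial $u^{\bk}$ of momentum $n$ heavy if $(-n,\bk)$ is heavy.

Consider a tuple of $Z$ of length at most $J$ that contains $-n$, listed by decreasing modulus. If $n_1+n_2\ne0$, it is heavy by Lemma \ref{sums}(iii). If $n_1+n_2=0$, then $N_4\gtrsim N_3$. In that case either the tuple is heavy, or $N_3<n$ and it has the form $(n,-n,\bk)$ with all $|k_i|<n$. The terms of the last kind add up to $n^{-1}\lambda\,u_nu_{-n}$, where $\lambda$ is real, has degree at least two, and belongs to $\cS(\nu/n,2l)$. So, up to degree $J-1$,
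\[
\{u_n,\cT H\}=i(\omega_n+\lambda)u_n+q,
\]
where $q\in\cS(\nu,2l)$ has only heavy monomials. With $\hat U=\cT^{-1}u_n$ we obtain, up to the same degree,
\[
\{\hat U,H\}=i(\omega_n+\cT^{-1}\lambda)\hat U+\cT^{-1}q .
\]
Let $U_n$ be the part of $\hat U$ of degree at most $J-1$. Let $\Lambda_n$ be the part of $\cT^{-1}\lambda$ of degree at most $J-2$ with all frequencies at most $n$ in modulus. Define $Q_n$ by \eqref{eigen}. Since $\{u_n,\chi_r\}\in\cS(\nu,0)$, we have $B_n\in\cS(\nu,0)$ and $U_n\in\cS(n,0)$. The first two bounds in \eqref{symbols} follow by taking $\nu=1$ and $\nu=n$ respectively.

Up to degree $J-1$ we have $Q_n=\cT^{-1}q+i(\cT^{-1}\lambda-\Lambda_n)\hat U\in\cS(\nu,2l)$. The monomials of $\cT^{-1}q$ are heavy by \eqref{split}. Those of the second term are heavy because $N_4\gtrsim n$. So the bound for $Q_n$ follows with $\nu=1$.

In degree $d\ge J$ we have $Q_n=\{B_n,P\}-i\Lambda_nU_n\in\cS(\nu,2l)$, by \eqref{br2}. If $\Pi_5\ge n^2$, take $\nu=1$ again. Otherwise $N_5<n^{2/3}$, so at least $d-3$ of the $k_i$ have modulus less than $n^{2/3}$. With $\nu=n$ we get
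\[
|Q_n(\bk)|\lesssim n^{1-(d-3)/3}\frac{N_1^{2l}}{|k_1\cdots k_d|}\le n^{-2l}\frac{N_1^{2l}}{|k_1\cdots k_d|}\le w(\bk).\qedhere
\]
\end{proof}

The bound for $\Lambda_n$ in \eqref{symbols} misses three orders of cancellation. We recover them by testing \eqref{eigen} on an approximate eigenfunction of the linearized operator.

\begin{lemma}\label{freq}
There is a real number $c(m)$, polynomial in $m$ and in the coefficients of $h$, such that the coefficients of $\tilde\Lambda_n=\Lambda_n-c(m)n^{2l-3}V$ satisfy
\[
|\tilde\Lambda_n(\bk)|\lesssim\min\{n^{2l-5}K^4,\ n^{2l-2}\},\qquad K=\max|k_i| .
\]
\end{lemma}

\begin{proof}
By \eqref{symbols} we may assume that $K\le n^{3/4}$. Write $\|f\|=\sum|f_k|$. It suffices to prove that
\begin{equation}\label{pointwise}
|\tilde\Lambda_n(u)|\lesssim n^{2l-5}K^4
\end{equation}
for real $u$ of mean zero, with frequencies at most $K$ and $\|u\|\le1$. Indeed, restricting to $u$ supported on $\{\pm k_i\}$ gives a polynomial of bounded degree in boundedly many variables, and its coefficients are controlled by its supremum on the unit ball.

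Give $\partial_x$, $u$ and $V$ the weights $1$, $2$ and $4$. Say that a real polynomial in $V$, $u$ and the derivatives of $u$ has \emph{type} $j$ if the weights of its monomials are at most $j$ and have the parity of $j$. For $j\ge2$, its norm is $\lesssim K^{j-2}$. By \eqref{class}, the linearization of \eqref{eq} at $m+u$ is
\[
\mathcal L=(-1)^l\partial_x^{2l+1}+\sum_{j=2}^{2l+1}a_j\partial_x^{2l+1-j},\qquad a_j\text{ of type }j .
\]
Let $\zeta=in$ and $\Psi=\exp\big(\zeta x+\sum_{j=1}^4\zeta^{-j}\partial_x^{-1}g_j\big)$, where $g_j$ has mean zero and type $j+1$. Then $\Psi^{-1}\mathcal L\Psi$ is a finite sum $\sum_j\zeta^{2l+1-j}R_j$, with $R_j$ of type $j$, $R_0=(-1)^l$ and $R_1=0$. For $2\le j\le5$, the difference $R_j-(-1)^l(2l+1)g_{j-1}$ only involves the earlier $g_i$. So we can choose $g_1,\dots,g_4$ in turn to make $R_2,\dots,R_5$ independent of $x$.

This choice respects the types, for the following reason. The mean of an expression of type $2$ is independent of $u$. The mean of one of type $4$ is affine in $V$. The mean of one of type $3$ or $5$ vanishes, since it only involves $u_x$, $u_{xxx}$ and $uu_x$. Comparing with $u=0$, where $\Psi=e^{inx}$, we find
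\begin{equation}\label{quasi}
\mathcal L\Psi=i\big(\omega_n+c(m)n^{2l-3}V+E\big)\Psi,\qquad\|E\|\lesssim n^{2l-5}K^4,
\end{equation}
and $\|\Psi-e^{inx}\|\lesssim n^{-1}$.

Let $Y(u)$ be the right-hand side of \eqref{fourier}. Differentiate the polynomial identity \eqref{eigen} at $u$ in the direction $\Psi$. By conservation of momentum, $U_n(u)=0$, and only the frequencies $n+O(K)$ of $\Psi$ contribute. We get
\[
dU_n[\mathcal L\Psi]+d^2U_n[Y(u),\Psi]=i(\omega_n+\Lambda_n)\,dU_n[\Psi]+dQ_n[\Psi].
\]
By \eqref{symbols}, $dU_n[f]=f_n+O(n^{-1}\|f\|)$, and
\[
|d^2U_n[Y(u),\Psi]|\lesssim n^{-1}\sum_k|k|^{-1}|Y_k(u)|\lesssim n^{-1}K^{2l}\le n^{2l-5}K^4 .
\]
The tuples that contribute to $dQ_n[\Psi]$ have $N_2\sim N_1\sim n$ and $\Pi_5\le K^3$. For these, $w\lesssim n^{2l-1}\Pi_5^{-1}(\Pi_5/n^2)^2\le n^{2l-5}K^3$. Inserting \eqref{quasi} gives \eqref{pointwise}.
\end{proof}

We can now define the set in Theorem \ref{main}:
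\begin{equation}\label{G}
\cG=\big\{(m,V):\ (\alpha(m),\ \beta_0(m)+c(m)V)\text{ is Diophantine}\big\}.
\end{equation}
It is a Borel set. If $\kappa\ne0$, Proposition \ref{measure} shows that $\{m:(m,V)\notin\cG\}$ has dimension less than one for every $V$.

\subsection{Estimates for the solutions}
Fix a large integer $N_*$. For $n\ge N_*$ we use the polynomials of Proposition \ref{NF}. For $0<n<N_*$ we put $B_n=\Lambda_n=0$ and $Q_n=X_n$. Then \eqref{eigen}, \eqref{symbols} and Lemma \ref{freq} hold for all $n>0$. The constants now depend on $N_*$, except in the bound for $B_n$. We extend $U_n$, $B_n$, $Q_n$ to $n<0$ by conjugation, and set $\Lambda_{-n}=-\Lambda_n$.

For a tuple $\bn=(-n,\bk)$ of length $r$, define
\[
\Gamma(\bn)=\frac{|n|^{2l-2}\,w(\bk)}{N_1^{2s}\,\Pi^a},\qquad\Pi^*=\Pi\max\Big\{1,\frac{n^2}{\Pi_5}\Big\}=\max\{\Pi,\ n^2N_6\cdots N_r\}.
\]
Since $|nk_1\cdots k_d|\ge N_1^2\Pi/r$ and $a+1=l-2\e$, we have
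\begin{equation}\label{Gamma}
\Gamma(\bn)\le r\,N_1^{-\gamma}\,|n|^{2l-1}(\Pi^*)^{-(l-2\e)}\le r\,N_1^{-\gamma}|n|^{-1+4\e}.
\end{equation}

\begin{proposition}\label{sol}
Let $m+u$ be a weak solution on $[-T,T]$ with $\|u(t)\|_{H^s}\le R$. Then $V$ is conserved. Put
\[
\theta_n(t)=\int_0^t\big(\omega_n+\Lambda_n(u)\big)dt',\qquad W_n=e^{-i\theta_n}U_n(u).
\]
Then $W_n$ is Lipschitz and $\dot W_n=e^{-i\theta_n}Q_n(u)$. Moreover, for $\sigma\ge s$ and with constants depending on $R$,
\begin{gather}
\|B(u)\|_{H^{\sigma+1}}+\|Q(u)\|_{H^{\sigma+1/2}}\lesssim\|u\|_{H^\sigma},\label{smooth}\\
|\Lambda_n(u)-c(m)n^{2l-3}V|\lesssim|n|^{2l-5},\qquad\Big|\frac d{dt}\Lambda_n(u)\Big|\lesssim|n|^{2l-2+2\e}.\label{Lam}
\end{gather}
\end{proposition}

\begin{proof}
Let $\eta$ be a smooth even cutoff equal to $1$ near $0$. Up to a constant factor, the derivative of $\sum\eta(n/L)|u_n|^2$ is
\[
\sum_{\bn}\Big(\sum_in_i\,\eta(n_i/L)\Big)P(\bn)u^{\bn}.
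\]
The inner sum tends to zero as $L\to\infty$. It is $O(N_3)$ uniformly in $L$, because $t\eta(t/L)$ is odd and uniformly Lipschitz. Lemma \ref{multi} and dominated convergence show that $V$ is constant.

Next, differentiate $U_n(u(t))$ monomial by monomial. The linear part of \eqref{fourier} gives coefficients $\Omega(\bk)B_n(\bk)$, which are $O_n(N_1^{2l-2})$ by Lemma \ref{sums}(i). The nonlinear part gives coefficients of the same size, by the proof of \eqref{br2}. So the series converge absolutely, with bounds uniform in $t$, and \eqref{eigen} gives the equation for $W_n$.

For \eqref{smooth}, argue by duality and place the largest of the $k_i$, which is $\gtrsim|n|$ in modulus, in $H^\sigma$. By Lemma \ref{multi}, it is enough that $|n|^{2s+1}|B_n(\bk)|$ and $|n|^{2s+1/2}w(\bk)$ be $\lesssim N_1^{2s}\Pi^a$. The first bound is clear from \eqref{symbols}. The second says that $|n|^{\gamma+1/2}\Gamma\lesssim1$, which follows from \eqref{Gamma}.

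The first bound in \eqref{Lam} follows from Lemmas \ref{freq} and \ref{multi}, since $2s\ge4$. For the second, recall that $\Lambda_n$ only involves frequencies up to $|n|$. As $X(u)$ is bounded in $H^{s-2l+1}$, the nonlinear part of \eqref{fourier} contributes $\lesssim|n|^{2l-2}|n|^{2l-1-2s}$. The linear part contributes nothing in degree two. In higher degree it contributes $\lesssim|n|^{2l-3}|n|^{2l-2s}$, by Lemma \ref{sums}(i) and $a\ge1$. Both exponents equal $2l-2+2\e$.
\end{proof}

\subsection{Estimates for the differences}

\begin{proposition}\label{uniq}
Let $m+u$ and $m+\tilde u$ be weak solutions on $[-T,T]$, with $u$ and $\tilde u$ bounded by $R$ in $H^s$. Assume that $u(0)=\tilde u(0)$ and $(m,V(u(0)))\in\cG$. If $T\le T_0(R,m,V)$, then $u=\tilde u$.
\end{proposition}

\begin{proof}
Quantities associated with $\tilde u$ carry a tilde. The two solutions have the same $V$. We choose below a small $\delta>0$ depending on $R$, and then a large $N_*$.

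\smallskip
\noindent\underline{Step 1: the phases.} Define
\[
D=\sup_{|t|\le T}\Big(\|W-\tilde W\|_{H^{s-\gamma}}+\sup_n|n|^{-\mu}|\theta_n-\tilde\theta_n|\Big).
\]
This is finite by Proposition \ref{sol}. We will show that $D\lesssim TD$.

We have $|B_n(\bk)|\lesssim N_*^{-1}$, and $|n|^{2s-\tau}|k_i|^\tau\le N_1^{2s}$ for $0\le\tau\le2s$. Hence Lemma \ref{multi} gives
\begin{equation}\label{lip}
\|B(f)-B(g)\|_{H^{s-\tau}}\le C(R)N_*^{-1}\|f-g\|_{H^{s-\tau}}
\end{equation}
for $f,g$ in the ball of radius $3R$ of $H^s$. Take $N_*$ so large that the constant is at most $\frac13$. Then $W$ and $\tilde W$ are bounded by $2R$ in $H^s$. Since $\gamma\le\mu\le2s$, we also get
\begin{equation}\label{diffu}
\|u-\tilde u\|_{H^{s-\mu}}\lesssim\|U-\tilde U\|_{H^{s-\mu}}\lesssim D .
\end{equation}
Interpolating the two bounds of Lemma \ref{freq} with weights $\frac{11}{12}$ and $\frac1{12}$, we find that the coefficients of $\Lambda_n-c(m)n^{2l-3}V$ are $\lesssim|n|^\mu\max|k_i|^{11/3}$. As $\frac{11}3+\mu\le2s$, Lemma \ref{multi} and \eqref{diffu} give
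\begin{equation}\label{diffphase}
|\Lambda_n(u)-\Lambda_n(\tilde u)|\lesssim|n|^\mu D,\qquad|\theta_n-\tilde\theta_n|\lesssim T|n|^\mu D .
\end{equation}

\smallskip
\noindent\underline{Step 2: a closed equation for $W$.} We claim that, for any $\delta>0$, taking $N_*$ large gives
\begin{equation}\label{series}
Q_n(u)=\sum_{r\ge3}\ \sum_{\bn=(-n,\bk)}q(\bn)\,U^{\bk},\qquad|q(\bn)|\lesssim\delta^rw(\bk),
\end{equation}
where $r$ is the length of $\bn$, and $q$ is the same for both solutions.

By \eqref{lip}, $u$ is the limit of the iteration $f\mapsto U-B(f)$ started at $U$. This expresses $u_k$ as a sum over trees. A vertex with output $k'$ and inputs $k_i'$ has $|k'|\ge N_*$, so its coefficient is at most $CN_*^{-1}|k'|/\prod|k_i'|$. These bounds telescope. A tree with $v$ vertices and leaves $k_1,\dots,k_d$ therefore has coefficient at most
\[
(C/N_*)^v\,\frac{|k|}{|k_1\cdots k_d|}.
\]
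There are at most $C^v$ trees with $v$ vertices, and $v\ge(d-1)/C$. So the coefficients of degree $d$ are $\lesssim(\delta/2)^d|k|/|k_1\cdots k_d|$ if $N_*$ is large. For small $\delta$ the series converges absolutely in $H^s$, by Lemma \ref{multi}. Substitute it into $Q_n$, and use \eqref{symbols}, \eqref{w} and \eqref{split}. The powers of $r$ that appear are absorbed by $2^{-r}$, and \eqref{series} follows.

We fix $\delta\le e^{-4l}$ so small that $\delta^{r/2}$ is summable against the factors $r^C(CR)^r$ produced by Lemma \ref{multi}.

For a tuple $\bn$, let $\psi_{\bn}=\sum_i\theta_{n_i}$. Since $(s-\gamma)+s=2l-2$, the norm $\|W(t)-\tilde W(t)\|_{H^{s-\gamma}}$ is the supremum over $\|f\|_{H^s}\le1$ of $|I_1+I_2|$, where
\begin{align*}
I_1&=\sum_{\bn}|n|^{2l-2}q(\bn)f_{-n}\int_0^te^{i\tilde\psi_{\bn}}\big(W^{\bk}-\tilde W^{\bk}\big)dt',\\
I_2&=\sum_{\bn}|n|^{2l-2}q(\bn)f_{-n}\int_0^t\big(e^{i\psi_{\bn}}-e^{i\tilde\psi_{\bn}}\big)W^{\bk}dt' .
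\end{align*}
Here $|n|^{2l-2}|q(\bn)|\lesssim\delta^r\,\Gamma(\bn)N_1^{2s}\Pi^a$. In $I_1$, one factor is a difference, controlled in $H^{s-\gamma}$. This costs $N_1^\gamma$. Since $N_1^\gamma\Gamma\le r$ by \eqref{Gamma}, Lemma \ref{multi} gives $|I_1|\lesssim TD$.

\smallskip
\noindent\underline{Step 3: reduction of the tuples.} Delete pairs of opposite entries from $\bn$ until a reduced tuple $\bn^\flat$ remains. The phases $\psi_{\bn}$ and $\tilde\psi_{\bn}$ only depend on $\bn^\flat$. If $\bn^\flat$ is empty, there is no contribution to $I_2$. Otherwise let $K$ and $\Pi^\flat$ be the values of $N_1$ and $\Pi$ for $\bn^\flat$. Then
\begin{equation}\label{Gflat}
\Gamma(\bn)\le r\,K^{-2+6\e}\big(K^2/\Pi^\flat\big)^{l-2\e}.
\end{equation}
If $K\ge|n|$, this follows from \eqref{Gamma} and $\Pi^*\ge\Pi\ge\Pi^\flat$. If $K<|n|$, then $\bn$ contains a pair $\pm n$ that is larger than all entries of $\bn^\flat$. So $N_6\cdots N_r\ge\Pi^\flat/K$ and $\Pi^*\ge n^2\Pi^\flat/K$, and \eqref{Gflat} again follows from \eqref{Gamma}.

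By \eqref{diffphase}, the difference $\Delta=\psi_{\bn}-\tilde\psi_{\bn}$ satisfies
\begin{equation}\label{Delta}
|\Delta|\lesssim rTK^\mu D,\qquad|\dot\Delta|\lesssim rK^\mu D .
\end{equation}
So the tuples with $\delta^{r/2}\Gamma K^\mu\lesssim r$ contribute $\lesssim TD$ to $I_2$, directly by Lemma \ref{multi}. This covers three cases:
\begin{itemize}
\item $K\le K_1$, where $K_1$ is a large constant depending on $R$, $m$ and $V$;
\item $r>\log K$, since then $\delta^{r/2}\le K^{-2l}$;
\item $\Pi^\flat>K^{4-5/l}$, since then \eqref{Gflat} gives $\Gamma K^\mu\le rK^{-7/4+10\e}$.
\end{itemize}

\smallskip
\noindent\underline{Step 4: integration by parts.} For the remaining tuples, $\bn^\flat$ satisfies \eqref{range}. Let $\Phi$ be associated with the Diophantine pair in \eqref{G}. By \eqref{Lam},
\[
\dot\psi_{\bn}=\Phi(\bn^\flat)+O(K^{2l-5}\log K),\qquad|\ddot\psi_{\bn}|\lesssim rK^{2l-2+2\e}.
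\]
The second bound in \eqref{dioineq} shows that $|\dot\psi_{\bn}|\ge\frac12|\Phi(\bn^\flat)|$ at all times, if $K_1$ is large. Using the first bound in \eqref{dioineq} when $\Pi^\flat>K^{2-\e}$, and Lemma \ref{sums}(iii) otherwise, we get $|\dot\psi_{\bn}|\gtrsim\Xi$, where
\[
\Xi=\begin{cases}K^{2l-2-\e}/\Pi^\flat&\text{if }\Pi^\flat>K^{2-\e},\\ K^{2l-2}&\text{if }\Pi^\flat\le K^{2-\e}.\end{cases}
\]
Put $F=(1-e^{-i\Delta})W^{\bk}$, so that $F(0)=0$. Then
\[
\Big|\int_0^te^{i\psi_{\bn}}F\,dt'\Big|\lesssim\frac{|F(t)|}\Xi+\int_{-T}^T\Big(\frac{|\dot F|}\Xi+\frac{|F||\ddot\psi_{\bn}|}{\Xi^2}\Big)dt' .
\]
Now use \eqref{Delta}, and the bound for $\dot W$ in $H^s$ given by \eqref{smooth}. For $T\le1$, Lemma \ref{multi} shows that these tuples contribute $\lesssim TD$, provided that
\[
\Gamma(\bn)\,\frac{K^\mu}\Xi\Big(1+\frac{K^{2l-2+2\e}}\Xi\Big)\lesssim r .
\]
If $\Pi^\flat\le K^{2-\e}$, the left-hand side is $\lesssim rK^{-11/4+2\e}$, since $\Gamma\le r$. If $\Pi^\flat>K^{2-\e}$, then by \eqref{Gflat} it is
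\[
\lesssim rK^{-2+6\e}\Big(\frac{K^2}{\Pi^\flat}\Big)^{l-2\e}K^{5/4+4\e}\Big(\frac{\Pi^\flat}{K^2}\Big)^2\le rK^{-3/4+(10+l)\e}\le r .
\]
Hence $|I_2|\lesssim TD$. Together with Step 2 and \eqref{diffphase}, this gives $D\lesssim TD$. So $D=0$ for small $T$, and $u=\tilde u$ by \eqref{diffu}.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{thgibbs} and \ref{thall}}\label{proofs}

\subsection{\textit{A priori} estimates}
The part of $P$ of degree $r\ge3$ is bounded by $C\|u\|_{H^{l+2-r}}^2(\sum|u_n|)^{r-2}$. Interpolating between $L^2$ and $H^s$ produces the power $(2l+3-\frac32r)/s<2$ of $\|u\|_{H^s}$. The quadratic terms of $h$ are treated in the same way. Thus there is $\vartheta<2$ such that, for $u$ of mean zero,
\begin{equation}\label{coer}
\Big|\int_\T h(m+u)\,dx\Big|\le C(m,V)\big(1+\|u\|_{H^s}^\vartheta\big),
\end{equation}
with a locally bounded constant. In particular $m$, $V$ and $H$ control the $H^l$ norm.

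\begin{lemma}\label{compact}
Let $\sigma\ge s$. Consider a family of weak solutions on $[-T,T]$ that is bounded in $L^\infty([-T,T]:H^s)$, and whose data lie in a compact subset of $H^\sigma$. Then the family is a relatively compact subset of $C([-T,T]:H^\sigma)$.
\end{lemma}

\begin{proof}
Since $|W_n|=|U_n|$, Proposition \ref{sol} gives, for every $\sigma'\ge s$,
\[
\big\|\big(|u_n(t)|-|u_n(0)|\big)_n\big\|_{H^{\sigma'+1/2}}\lesssim(1+T)\sup_{|t'|\le T}\|u(t')\|_{H^{\sigma'}} .
\]
Raising $\sigma'$ from $s$ to $\sigma$ in steps of at most $\frac12$, we see that the family is bounded in $H^\sigma$. With $\sigma'=\sigma$, the same inequality shows that the high frequency tails are small in $H^\sigma$, uniformly in $t$ and over the family. Each Fourier coefficient is uniformly Lipschitz in time, so the Arzel\`a-Ascoli theorem applies.
\end{proof}

\subsection{Existence}\label{ex}
Let $\mathbb P_j$ be the projection on the frequencies $0<|n|\le j$. The Galerkin system with Hamiltonian $H(m+\mathbb P_ju)$ conserves $V$ and $H$. By \eqref{coer}, for data in $H^l$ its solutions are global and bounded in $H^l$ uniformly in $j$. As in \cite{Sa}, a subsequence converges in $C([-T,T]:H^s)$ for every $T$, and the limit is a global weak solution. By Lemma \ref{compact}, smooth data give smooth solutions. These conserve $m$, $V$ and $H$.

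For $u_0\in H^\sigma$ with $\sigma\ge l$, approximate $u_0$ in $H^\sigma$ by smooth data. The corresponding solutions are bounded in $H^l$. By Lemma \ref{compact}, a subsequence converges in $C([-T,T]:H^\sigma)$ for every $T$. The limit is a solution that conserves $m$, $V$ and $H$. This proves the existence statements in Theorems \ref{main} and \ref{thall}.

\subsection{Uniqueness}
Weak solutions conserve $m$ and $V$. So we can iterate Proposition \ref{uniq}. This proves uniqueness of weak solutions for every datum in $H^s$ with $(m,V)\in\cG$, and in particular part (2) of Theorem \ref{main}.

Now let $u_0\in H^{2l}$ be arbitrary, and let $m+u$, $m+\tilde u$ be two weak solutions with this datum. By Lemma \ref{compact} both are continuous in $H^{2l}$. Put $v=u-\tilde u$ and $\mathcal A(j,k)=\int_0^1(\partial_j\partial_kP)(\tilde u+\tau v)\,d\tau$. This kernel is symmetric, so
\[
\frac d{dt}\sum_n\frac{|v_n|^2}{|n|}=-i\sum_{j,k}(\operatorname{sgn}j+\operatorname{sgn}k)\,\mathcal A(j,k)\,v_jv_k .
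\]
Only $j,k$ of the same sign contribute. For these, $|j|$ and $|k|$ are bounded by a constant times the largest of the other frequencies in the monomial of $P$. Since $\sum|n|^{2l-1}(|u_n|+|\tilde u_n|)$ is locally bounded in time, the right-hand side is $\lesssim\|v\|_{H^{-1/2}}^2$. Gronwall's inequality gives $v=0$.

\subsection{Continuity of the flow map}
Let $u_0^j\to u_0$ in $H^\sigma$, $\sigma\ge l$, and suppose that uniqueness holds for the datum $u_0$. Solutions $u^j$ that conserve $H$ are bounded in $H^l$ by \eqref{coer}. By Lemma \ref{compact} they form a relatively compact sequence in $C([-T,T]:H^\sigma)$. Every limit point is a weak solution with datum $u_0$, and hence equals $u$. This completes the proofs of Theorems \ref{main} and \ref{thall}.

\subsection{Invariance of the Gibbs measure}
For each $V$, almost every $m$ satisfies $(m,V)\in\cG$. By Fubini's theorem, almost every $m$ has the property that $(m,V(v))\in\cG$ for $\mathfrak g$-almost every $v$. Fix such an $m$.

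By \eqref{coer} and Fernique's theorem, the density in \eqref{gibbs} lies in $L^p(\mathfrak g)$ for every $p<\infty$. It is positive on a set of positive measure, so $\rho_m$ can be normalized. Let $\rho_m^j$ be the probability measure on the range of $\mathbb P_j$ given by \eqref{gibbs}, with $\mathfrak g$ replaced by its image under $\mathbb P_j$. Since $\mathbb P_jv\to v$ in $H^s$ almost surely, dominated convergence shows that $\rho_m^j\to\rho_m$ weakly on $H^s$. By Liouville's theorem, $\rho_m^j$ is invariant under the Galerkin flow of Subsection \ref{ex}.

Let $v^j$ be the stationary Galerkin solution with initial law $\rho_m^j$, and fix $s<s_1<l-\frac12$. All moments of $\|v^j(t)\|_{H^{s_1}}$ are bounded uniformly in $j$ and $t$. By \eqref{fourier}, so are those of $\|\partial_tv^j(t)\|_{H^{s-2l-1}}$. Interpolation gives, for $s<s_2<s_1$ and some $\tau>0$,
\[
\mathbb E\,\|v^j(t)-v^j(t')\|_{H^{s_2}}^p\le C_p|t-t'|^{\tau p}\qquad\text{for all }p<\infty .
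\]
By Kolmogorov's criterion, the laws of $v^j$ are tight in $C(\R:H^s)$. Let $\mathbf P$ be a limit point. Each of its time marginals is $\rho_m$. For fixed $n$ and $T$, the integrated form of \eqref{fourier} on $[-T,T]$ defines a closed set of paths, which has full measure for $j\ge|n|$. So $\mathbf P$ is carried by global solutions.

It follows that $\mathbf P$ is carried by the Borel set of global solutions $v\in C(\R:H^s)$ with $(m,V(v(0)))\in\cG$. This set is invariant under time translation. By uniqueness, the continuous map $v\mapsto v(0)$ is injective on it. Its image is therefore a Borel set of full $\rho_m$-measure, and its inverse is Borel. So the maps $v(0)\mapsto v(t)$ form a measurable flow on that image. Since $v(t)$ has law $\rho_m$ under $\mathbf P$, this flow preserves $\rho_m$. Theorem \ref{thgibbs} is proved.

\end{document}
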